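\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Blue}{\mathit{Blue}}
\newcommand{\Cr}{C_{\mathrm r}}
\newcommand{\Cb}{C_{\mathrm b}}
\DeclareMathOperator{\Greedy}{Greedy}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{running}{\emph{Running example}}

\title{Free-Order Online Selection via Greedy Prices}
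\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{free-order secretary problem}, an algorithm chooses the order in which hidden weights are revealed and must build a heavy independent set online. B\'erczi, Livanos, Soto and Verdugo proved that combinations of \emph{growth systems} with parameter $k$ admit an $\Omega(1/k^2)$-competitive algorithm. We give a short proof of this theorem that needs only one property of the constraint: it is a \emph{$k$-system}. The proof works with three greedy solutions. One filters the elements, one fixes the order, and one is updated reversibly and holds everything selected. It gives the ratio $1/(12(k^2+1))$ for every $k$-system on $n$ elements with $O(n^2)$ independence queries, which improves the earlier ratio for all $k\ge2$.

We then give a short proof of their \emph{agent-arrival} theorem, with the same hypotheses and the same constants.
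\end{abstract}

\section{Introduction}

The \emph{secretary problem} asks for the best of $n$ applicants who are interviewed in random order and must be hired or dismissed on the spot~\cite{Lindley,Dynkin}. In its combinatorial versions, the applicants are elements with hidden weights, and the hired set has to be independent in a given system~\cite{BIKK}. In the \emph{free-order} model of Jaillet, Soto and Zenklusen~\cite{JSZ}, the algorithm also decides whom to interview next. This freedom gives a simple $1/4$-competitive algorithm for every matroid.

B\'erczi, Livanos, Soto and Verdugo~\cite{BLSV} took the model well beyond matroids. They introduced \emph{$k$-growth systems}, a class between $k$-matchoids and $k$-systems, and proved two main algorithmic theorems. To state them, let
\begin{equation}\label{eq:gamma}
\gamma_k=2+\frac1k-2\sqrt{1+\frac1k},\qquad\text{so that}\qquad
\frac1{4k^2}-\frac1{8k^3}<\gamma_k<\frac1{4k^2}
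\end{equation}
by Taylor's theorem. The first concerns \emph{edge arrivals}, where elements are revealed one at a time. Every combination of growth systems with parameter $k$ admits the ratio $\gamma_k/4$. For $k$-matchoids the ratio is $1/(16k^2)$, and $1/4$ when $k=1$ \cite[Section~4.3]{BLSV}. The second concerns \emph{agent arrivals}, where an agent of a bipartite graph reveals all of its edges at once. Here the ratios $\gamma_k/4$ and $1/(16k^2)$ are multiplied by $\alpha(1-q)$, where $q$ and $\alpha$ are the parameters of an order-oblivious algorithm for the item side \cite[Section~5.3]{BLSV}. This paper gives short, self-contained proofs of both theorems.

\subsection{Overview of our Contributions and Techniques}

The proofs in~\cite{BLSV} are built on the \emph{hull} of a set $X$, which records everything that some independent subset of $X$ could block. A \emph{core lemma} shows that, after a filtering step, enough weight lies outside the hull of heavier elements. It is proved by a simulation that tracks four random sets, once for each arrival model, and it is the reason for the growth axiom.

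\paragraph{$k$-systems.}
Our main observation is that edge arrivals do not require control over all independent subsets of $X$. It is enough to control one of them, the greedy solution. Define the \emph{price} of an element $e$ as the weight at which the greedy solution of $X$ starts to block $e$. In any independence system, inserting or deleting $e$ changes no greedy decision about another element above this price. If we call elements in decreasing order of price and select only those that beat their price, then later changes cannot disturb earlier selections. We make the changes reversibly, so that $X$ keeps the distribution of a random sample.

The classical bound for the greedy algorithm then does all the counting. Cores, the simulation and the separate treatment of matchoids disappear, and so does the need to compute hulls, for which~\cite{BLSV} has no efficient method in general. We obtain the ratio $1/(12(k^2+1))$ for all $k$-systems (Theorem~\ref{thm:ksystems}), and the edge-arrival theorem follows (Corollary~\ref{cor:growth}). This also answers the question in \cite[Section~8]{BLSV} of whether $k$-extendible systems admit a constant ratio for fixed $k$.

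\begin{running}
We may rent at most one of $m$ servers and at most one of $m$ networks. There are also $m^2$ jobs, and job $(i,j)$ is forbidden exactly when server $i$ and network $j$ are both rented. This is a $2$-system taken from \cite[Section~7.2]{BLSV}. The hull of the $2m$ servers and networks contains all the jobs, so its growth parameter is at least $m/2$. A greedy solution, however, blocks at most one job, and our ratio is $1/60$ for every $m$.
\end{running}

\paragraph{Agent-arrival setting.}
The hypothesis of the second theorem is itself phrased in terms of cores, so here we keep the algorithm and the plan of~\cite{BLSV} and shorten the analysis. One inequality, applied twice, replaces the simulation and its supporting claims (Lemma~\ref{lem:core}), and the theorem follows with its original constants (Theorem~\ref{thm:agents}).

\subsection{Related Work}

\paragraph{Free order and greedy filters.}
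Calling elements in an order read off a sample, and comparing two exchangeable samples, is the method of Jaillet, Soto and Zenklusen~\cite{JSZ}; see also~\cite{AKW}. Keeping only the elements that greedy would add to a large sample is the preprocessing of Feldman, Svensson and Zenklusen~\cite{FSZ}, who proved the first core lemma. The combination of these two ideas is due to~\cite{BLSV}. Postponing an element's sampling coin until greedy reaches it is a standard device, used for example in~\cite{KP,FHK}. Lemma~\ref{lem:charge} is the greedy bound of Jenkyns~\cite{Jenkyns} and Korte and Hausmann~\cite{KH}.

\paragraph{Reversible updates.}
We take from Singla's proof of the matroid secretary conjecture~\cite{Singla} the idea of keeping the selected elements inside the greedy solution of a reversibly updated sample. A related invariant appears in~\cite{ABHM}. The merged paper~\cite{merged} obtains, in random order, the ratio $1/e$ for matroids and $1/(8k^2(k+1))$ for intersections of $k$ matroids. The reversible-update analysis there uses that an insertion displaces at most one element of a matroid's greedy basis. In a $k$-system it can displace arbitrarily many. What we add is an update test that compares two prices, together with an order under which no exchange property is needed.

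\subsection{Organization}

Section~\ref{sec:model} fixes the definitions. Section~\ref{sec:edge} treats edge arrivals and Section~\ref{sec:agent} treats agent arrivals. Section~\ref{sec:conclusion} lists open problems.

\section{The Model}\label{sec:model}

An \emph{independence system} $(S,\cI)$ is a finite set $S$ with a nonempty, downward-closed family $\cI$ of \emph{independent} subsets. A \emph{circuit} is a minimal dependent set, and a \emph{basis} of $X\subseteq S$ is a maximal independent subset of $X$. The system is a \emph{$k$-system} if $|I|\le k|P|$ whenever $I\subseteq X$ is independent and $P$ is a basis of $X$. The $1$-systems are the matroids. The system is known in advance, so we delete all dependent singletons.

As in~\cite{BLSV}, the weights $w(e)\ge0$ are distinct, and $\OPT$ is an independent set of maximum weight. We write $X+e$ and $X-e$ for insertion and deletion. We let $X_{\ge t}=\{e\in X: w(e)\ge t\}$, define $X_{>t}$ likewise, and set $\max\emptyset=-\infty$. Bounds on sizes turn into bounds on weights through
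\begin{equation}\label{eq:layers}
w(X)=\int_0^\infty |X_{\ge t}|\,dt .
\end{equation}
The set $\Greedy(X)$ is obtained by scanning $X$ in decreasing order of weight and keeping each element that preserves independence.

A \emph{free-order} algorithm repeatedly calls a new element of its choice, learns its weight, and selects or rejects it for good. The selected set $\ALG$ must be independent. The algorithm is \emph{$\rho$-competitive} if $\E[w(\ALG)]\ge\rho\,w(\OPT)$ for all weights. We define agent arrivals in Section~\ref{sec:agent}.

\begin{definition}[Growth systems and combinations~\cite{BLSV}]
A system $(S,\cI)$ is a \emph{$k$-growth system}, for a positive integer $k$, if for all $X\subseteq S$ and $I\in\cI$ the set $I\setminus X$ has a partition $(Q,Z)$ such that $|Z|\le k|X\setminus I|$ and $P\cup Q\in\cI$ for every basis $P$ of $X$.

The \emph{combination} of \emph{components} $(S_j,\cI_j)$ has ground set $\bigcup_jS_j$, and $I$ is independent in it if $I\cap S_j\in\cI_j$ for all $j$. If component $j$ is a $k_j$-growth system, the \emph{parameter} of the combination is $k=\max_e\sum_{j:e\in S_j}k_j$.
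\end{definition}

Matroids are $1$-growth systems: let $Q$ extend a basis of $X$ to a basis of $X\cup I$. A combination of matroids with parameter $k$, where every $k_j=1$, is a \emph{$k$-matchoid}.

For a combination, $\Hull(X)$ consists of $X$ and of every $e$ that lies in a circuit $K\subseteq X+e$ of some component. This operator is monotone. If $P$ is independent and $P+e$ is not, then $e\in\Hull(P)$. The next lemma is our only use of the growth axiom.

\begin{lemma}\label{lem:hull}
In a combination of growth systems with parameter $k$, we have $|I\cap\Hull(X)|\le k|X|$ for all $I\in\cI$ and $X\subseteq S$. In particular, the combination is a $k$-system.
\end{lemma}
\begin{proof}
Let $(Q_j,Z_j)$ be the partition that the axiom gives for $X\cap S_j$ and $I\cap S_j$ in component $j$. Suppose that $e\in I\setminus X$ lies in a circuit $K\subseteq X+e$ of that component. Then $K-e$ extends to a basis $P$ of $X\cap S_j$ in the component, and $P+e$ is dependent, so $e\in Z_j$. Hence
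\[
|I\cap\Hull(X)|\le|I\cap X|+\sum_jk_j\,|(X\setminus I)\cap S_j|\le k|X|.
\]
For the second claim, note that $X\subseteq\Hull(P)$ for every basis $P$ of $X$.
\end{proof}

\section{Free-Order Secretary Problem on \texorpdfstring{$k$}{k}-Systems}\label{sec:edge}

In this section $(S,\cI)$ is an arbitrary $k$-system.

\subsection{Warm-up: Greedy Prices}

\begin{definition}[Price]
The \emph{price} of $e\in S$ with respect to $X\subseteq S$ is
\[
\tau(e,X)=\max\{t:\ \Greedy(X-e)_{\ge t}+e\notin\cI\}.
\]
\end{definition}

Thus $\Greedy(X-e)_{\ge t}+e$ is independent exactly when $t>\tau(e,X)$. The price depends neither on $w(e)$ nor on whether $e\in X$.

\begin{lemma}\label{lem:price}
Let $e\in S$ and $X\subseteq S$.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item We have $e\in\Greedy(X+e)$ if and only if $w(e)>\tau(e,X)$.
\item If $f\neq e$ and $w(f)>\tau(e,X)$, then $f\in\Greedy(X+e)$ if and only if $f\in\Greedy(X-e)$.
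\end{enumerate}
\end{lemma}
\begin{proof}
When the run on $X+e$ reaches $e$, it holds $\Greedy(X-e)_{\ge w(e)}$. This gives (a). For (b), take $f\in X-e$ and use induction in decreasing order of weight. On reaching $f$, the run on $X-e$ holds some set $P$, and the run on $X+e$ holds $P$ or $P+e$. If $P+f\notin\cI$, both reject $f$. Otherwise $P+f=\Greedy(X-e)_{\ge w(f)}$, so $P+f+e\in\cI$ and both keep $f$.
\end{proof}

\begin{lemma}\label{lem:charge}
If $I\in\cI$ and $w(e)\le\tau(e,X)$ for all $e\in I\setminus X$, then $w(I)\le k\,w(\Greedy(X))$.
\end{lemma}
\begin{proof}
Let $G=\Greedy(X)$. For each $e\in I\setminus G$ the set $G_{>w(e)}+e$ is dependent, because greedy rejected $e$ if $e\in X$, and by hypothesis otherwise. So $G_{\ge t}$ is a basis of $(G\cup I)_{\ge t}$ for every $t$. Therefore $|I_{\ge t}|\le k|G_{\ge t}|$, and \eqref{eq:layers} finishes the proof.
\end{proof}

\subsection{Free-Order Secretary Algorithm for Edge Arrivals}

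Algorithm~\ref{alg:edge} observes three samples. The green sample filters the ground set. The red sample fixes the calling order and the thresholds. The blue sample is the initial value of a set $X$ whose greedy solution will contain everything selected. All prices are computed from weights that have already been revealed.

\begin{algorithm}[ht]
\DontPrintSemicolon
Color each element independently: green with probability $p=\frac{k}{k+1}$, and red, blue or white with probability $s=\frac1{3(k+1)}$ each\;
Call and reject all elements that are not white\;
Let $Y$ be the green set, and say that $e\in S$ is a \emph{candidate} if $w(e)>\tau(e,Y)$\;
Let $\Red$ and $\Blue$ be the sets of red and of blue candidates\;
$X\gets\Blue$ and $\ALG\gets\emptyset$\;
\For{each blue or white $e$, by non-increasing $\tau(e,\Red)$, with ties broken by a fixed order of $S$}{
  \lIf{$e$ is white}{call $e$}
  \If{$e$ is a candidate and $\tau(e,X)\le\tau(e,\Red)<w(e)$}{
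    $X\gets X\mathbin{\triangle}\{e\}$ \tcp*{insert a white $e$, delete a blue $e$}
    \lIf{$e$ is white}{$\ALG\gets\ALG+e$}
  }
}
\Return $\ALG$
\caption{Free-Order Secretary for $k$-Systems}\label{alg:edge}
\end{algorithm}

Let $C$ be the set of candidates of all colors, and let
\[
\Cr=\{e\in C: w(e)>\tau(e,\Red)\},\qquad \Cb=\{e\in C: w(e)>\tau(e,\Blue)\}.
\]
We first show that the algorithm selects the white elements of $\Cr\cap\Cb$ at least half of the time, and then that $\Cr\cap\Cb$ is heavy.

\begin{lemma}\label{lem:select}
Algorithm~\ref{alg:edge} returns an independent set, and every $e\in S$ satisfies
\[
\Pr[e\in\ALG]\ge\tfrac12\Pr[\,e\text{ is white and }e\in\Cr\cap\Cb\,].
\]
\end{lemma}
\begin{proof}
When $e$ is selected, it is inserted into $X$ and $w(e)>\tau(e,X)$. So it enters $\Greedy(X)$, by Lemma~\ref{lem:price}(a). A later update inserts or deletes some $f\ne e$ with
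\[
\tau(f,X)\le\tau(f,\Red)\le\tau(e,\Red)<w(e),
\]
so $e$ stays in $\Greedy(X)$, by Lemma~\ref{lem:price}(b). Thus $\ALG\subseteq\Greedy(X)$ throughout, and $\ALG$ is independent.

Now condition on the sets of green and of red elements. This fixes the order of the loop, the set $\Red$, and the set $V$ of candidates that are blue or white. The set $\Blue$ is a uniformly random subset of $V$. The test made for an element $f$ has the same outcome at $X$ and at $X\mathbin{\triangle}\{f\}$. Hence each iteration acts on the subsets of $V$ as an involution, and $X$ remains uniform. In particular, for $e\in V$, the value $X_e$ of $X$ just before the iteration of $e$ has the same distribution as $\Blue$.

Such an $e$ is white exactly when $e\notin X_e$. It is therefore selected exactly when $e\notin X_e$ and $\tau(e,X_e)\le\tau(e,\Red)<w(e)$. Replacing $X_e$ by $\Blue$ and removing the conditioning, we get
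\[
\Pr[e\in\ALG]=\Pr[\,e\text{ is a white candidate and }\tau(e,\Blue)\le\tau(e,\Red)<w(e)\,].
\]
By the symmetry between red and blue, the event on the right has the same probability as the event with $\Red$ and $\Blue$ exchanged. The union of the two is the event in the statement.
\end{proof}

By Lemma~\ref{lem:price}(a), whether $e$ belongs to $C$ is decided by the colors of the elements heavier than $e$. Those colors also decide $\Red_{>w(e)}$ and $\Blue_{>w(e)}$, and hence whether $e$ belongs to $\Cr$ and to $\Cb$. Consequently,
\begin{equation}\label{eq:color}
\text{the color of $e$ is independent of its membership in $C$, $\Cr$ and $\Cb$.}
\end{equation}

\begin{lemma}\label{lem:mass}
We have $\displaystyle \E[w(\Cr\cap\Cb)]\ge\frac12\,\E[w(C)]\ge\frac{k+1}{2(k^2+1)}\,w(\OPT)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:price}(a), $G=\Greedy(Y)$ is the green part of $C$, and $\Greedy(\Red)$ is the red part of $\Cr$. Lemma~\ref{lem:charge}, applied to $I=G\setminus\Cr$ and the set $\Red$, gives $w(G\setminus\Cr)\le k\,w(\Greedy(\Red))$. Taking expectations with \eqref{eq:color},
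\[
p\,\E[w(C\setminus\Cr)]\le ks\,\E[w(\Cr)]=\tfrac p3\,\E[w(\Cr)].
\]
So $C\setminus\Cr$ carries at most a quarter of the expected weight of $C$. The same holds for $C\setminus\Cb$, which proves the first inequality.

Lemma~\ref{lem:charge}, applied to $I=\OPT\setminus(C\setminus Y)$ and the set $Y$, gives $w(\OPT)\le k\,w(G)+w(C\setminus Y)$. By \eqref{eq:color}, the right side has expectation $(kp+1-p)\,\E[w(C)]=\frac{k^2+1}{k+1}\,\E[w(C)]$.
\end{proof}

\begin{theorem}\label{thm:ksystems}
Algorithm~\ref{alg:edge} is $\frac1{12(k^2+1)}$-competitive on every $k$-system. It makes $O(|S|^2)$ independence queries.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:select}, \eqref{eq:color} and Lemma~\ref{lem:mass},
\[
\E[w(\ALG)]\ge\frac s2\,\E[w(\Cr\cap\Cb)]\ge\frac{w(\OPT)}{12(k^2+1)}.
\]
The algorithm computes at most three prices per element, each with $O(|S|)$ queries.
\end{proof}

\begin{corollary}[Edge-arrival theorem of~\cite{BLSV}]\label{cor:growth}
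Every combination of growth systems with parameter $k$, and in particular every $k$-matchoid, admits a free-order algorithm with competitive ratio at least $1/(16k^2)>\gamma_k/4$. For $k=1$ it admits the ratio $1/4$.
\end{corollary}
\begin{proof}
The combination is a $k$-system by Lemma~\ref{lem:hull}. For $k\ge2$ we have $12(k^2+1)<16k^2$, so Theorem~\ref{thm:ksystems} applies. For $k=1$ the system is a matroid, and the ratio $1/4$ is the theorem of~\cite{JSZ}, which we also prove in Section~\ref{sec:remarks}.
\end{proof}

\section{The Agent-Arrival Setting}\label{sec:agent}

The ground set is now the edge set $E$ of a known bipartite graph between \emph{agents} and \emph{items}. Calling an agent $a$ reveals the weights of its set $\delta(a)$ of edges, and one of them may be selected at that moment only. Each side carries a combination of independence systems on its vertices. A component on a vertex set $U$ is transferred to the edges at $U$: a set of such edges is independent if its endpoints in $U$ are distinct and form an independent set.

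Let $\cI_A$ and $\cI_B$ be the combinations of the transferred agent-side and item-side components. The feasible sets are those in $\cI=\cI_A\cap\cI_B$. As in \cite[Section~5.3]{BLSV}, we assume that the transferred components are growth systems, and $k$ is the parameter of the combination of all of them. We write $\Hull_A$ and $\Hull_B$ for the hulls formed with the components of one side. The \emph{core} of $X\subseteq E$ is
\[
\Core(X)=\{e\in X: e\notin\Hull(X_{>w(e)})\}.
\]
The set $\Core_B(X)\supseteq\Core(X)$ is defined in the same way from $\Hull_B$.

\begin{definition}[Order-oblivious core-selecting algorithm~\cite{BLSV}]\label{def:oocs}
Let $\cA$ be an algorithm that is run on a set $X\subseteq E$ unknown to it. It observes a sample $T$, which contains each element of $X$ independently with probability $q$. It then receives $X\setminus T$ one element at a time and selects a member of $\cI_B$ online. For $e\in X\setminus T$, let $m(e,X,T)$ be the minimum, over all orders of $X\setminus T$, of the probability over the coins of $\cA$ that it selects $e$. We say that $\cA$ is \emph{$(q,\alpha)$-OOCS} if $\E[m(e,X,T)\mid e\notin T]\ge\alpha$ for all $X\subseteq E$ and $e\in\Core_B(X)$.
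\end{definition}

\subsection{A Short Proof of the Core Lemma}

Put each agent in a set $Y$ independently with probability $p$. Starting from $G=\emptyset$, scan the edges in decreasing order of weight. An edge $e$ becomes a \emph{candidate} if its agent has no candidate yet and $G+e\in\cI$. In that case, add $e$ to $G$ if its agent is in $Y$. Let $C$ be the set of all candidates, and let $R=C\setminus G$.

The set $G$ is determined by the edges of the agents in $Y$. The candidate of any other agent, if there is one, is its heaviest edge $e$ with $G_{>w(e)}+e\in\cI$. Once $Y$ has been called, we can therefore recognize an agent's candidate upon calling that agent.

\begin{lemma}\label{lem:core}
For $p=\sqrt{k/(k+1)}$ we have $\E[w(\Core(R))]\ge\gamma_k\,w(\OPT)$. For a $k$-matchoid and $p=1-1/(2k)$ we have $\E[w(\Core(R))]\ge w(\OPT)/(4k^2)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:hull}, applied to $I_{\ge t}$ and $X_{\ge t}$ and integrated with \eqref{eq:layers}, shows that
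\begin{equation}\label{eq:cover}
w(I)\le k\,w(X)\qquad\text{if $I\in\cI$ and every $e\in I$ lies in $\Hull(X_{\ge w(e)})$.}
\end{equation}
Every edge $e$ lies in $\Hull(C_{\ge w(e)})$. Indeed, either $e\in C$, or $G_{>w(e)}+e$ is dependent, or $e$ forms an agent-side circuit with a heavier candidate of its own agent. So \eqref{eq:cover} gives $c:=\E[w(C)]\ge w(\OPT)/k$.

Let $D$ be the set of candidates $e$ with $e\in\Hull(R_{>w(e)})$, and let $d=\E[w(D)]$. Then $\Core(R)=R\setminus D$. The scan checks whether an agent is in $Y$ at most once, just after finding its candidate. By then it is already decided whether that candidate is in $D$. Hence the expected weight of each of $C$ and $D$ is split between $G$ and $R$ in the proportions $p$ and $1-p$. Using \eqref{eq:cover} with $I=D\cap G$ and $X=R$, we obtain
\[
\E[w(\Core(R))]=(1-p)(c-d)\qquad\text{and}\qquad pd\le k(1-p)c.
\]
Thus $\E[w(\Core(R))]\ge(2k+1-(k+1)p-k/p)\,c$, which equals $k\gamma_kc$ for $p=\sqrt{k/(k+1)}$.

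For a matchoid we bound all of $D$ at once. Fix $t$ and a component matroid with ground set $E_j$ and rank function $\rk_j$, and let $X=R_{\ge t}\cap E_j$. Consider the edges of $C_{\ge t}\cap E_j$ that are spanned in this matroid by heavier edges of $X$. At most $\rk_j(X)$ of them lie in the independent set $G$. Those in $R$ are the edges of $X$ that the matroid's greedy algorithm rejects, so there are $|X|-\rk_j(X)$ of them. The total is at most $|X|$. Summing over the components gives $|D_{\ge t}|\le k|R_{\ge t}|$, and so $d\le k(1-p)c$. For $p=1-1/(2k)$ this yields $(1-p)(c-d)\ge c/(4k)$.
\end{proof}

\subsection{Free-Order Secretary Algorithm for Agent Arrivals}

For an agent $a$ with an edge $e$, and a set $X\subseteq E$, define the price
\[
\pi(a,X)=\max\{t:\ e\in\Hull_A((X\setminus\delta(a))_{\ge t})\}.
\]
The edges at $a$ are interchangeable in every agent-side component, so the choice of $e$ is irrelevant. This price is monotone in $X$, which makes reversible updates unnecessary. Algorithm~\ref{alg:agent} is the algorithm of~\cite{BLSV}, written in terms of $\pi$.

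\begin{algorithm}[ht]
\DontPrintSemicolon
Put each agent in $Y$ with probability $p$, and each remaining agent in $T_0$, $T_1$ or $T_2$ with probabilities $q$, $\frac{1-q}2$, $\frac{1-q}2$, all independently\;
Let $R_i$ denote the set of candidates of the agents in $T_i$\;
Call and reject all agents outside $T_2$, and set $\ALG\gets\emptyset$\;
Give $R_0$ to $\cA$ as its sample, then present $R_1$ to it in a fixed order, ignoring its answers\;
\For{each $a\in T_2$, by non-increasing $\pi(a,R_1)$, with ties broken by a fixed order}{
  Call $a$\;
  \If{$a$ has a candidate $e$}{
    Present $e$ to $\cA$\;
    \lIf{$\cA$ selects $e$ and $w(e)>\pi(a,R_1)$ and $\ALG+e\in\cI_A$}{$\ALG\gets\ALG+e$}
  }
}
\Return $\ALG$
\caption{Free-Order Secretary for Agent Arrivals}\label{alg:agent}
\end{algorithm}

\begin{lemma}\label{lem:agent-select}
Let $\cA$ be $(q,\alpha)$-OOCS. Algorithm~\ref{alg:agent} returns a member of $\cI$. Conditioned on $Y$, it selects each $e\in\Core(R)$ with probability at least $\alpha(1-q)/4$.
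\end{lemma}
\begin{proof}
The output lies in $\cI_A$ by the last test. It lies in $\cI_B$ because $\cA$ selected all of it.

Fix $Y$ and an edge $e\in\Core(R)$ with agent $a$. Since $e\notin\Hull_A(R_{>w(e)})$, we always have $w(e)>\pi(a,R_1)$. Let $\cE$ be the event that $a\in T_2$ and $\pi(a,R_2)\le\pi(a,R_1)$. On $\cE$, every edge selected before $a$ is called lies in $R_2\setminus\delta(a)$. By the calling order, it is heavier than $\pi(a,R_1)\ge\pi(a,R_2)$. So $e$ is outside the agent-side hull of these edges, and $\ALG+e\in\cI_A$. Thus, on $\cE$, we select $e$ whenever $\cA$ does.

Condition on a set $T_0$ with $a\notin T_0$. The inequality in $\cE$ has probability at least $1/2$, by the symmetry between $T_1$ and $T_2$. It is independent of the group of $a$, so $\cE$ has probability at least $1/4$. The groups determine both $\cE$ and the order in which $\cA$ receives $R\setminus R_0$, and they are independent of the coins of $\cA$. Hence we select $e$ with conditional probability at least $m(e,R,R_0)/4$.

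Finally, $\Pr[a\notin T_0]=1-q$. Each agent has at most one candidate, so $R_0$ contains each edge of $R$ independently with probability $q$. Definition~\ref{def:oocs} with $X=R$ completes the proof.
\end{proof}

\begin{theorem}[Agent-arrival theorem of~\cite{BLSV}]\label{thm:agents}
Suppose that the transferred components form a combination of growth systems with parameter $k$, and that $\cA$ is a $(q,\alpha)$-OOCS algorithm for the item side. With $p=\sqrt{k/(k+1)}$, Algorithm~\ref{alg:agent} has competitive ratio at least
\[
\frac{\alpha(1-q)}4\,\gamma_k\ \ge\ \alpha(1-q)\left(\frac1{16k^2}-\frac1{32k^3}\right).
\]
If the combination is a $k$-matchoid, then with $p=1-1/(2k)$ the ratio is at least $\alpha(1-q)/(16k^2)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:agent-select} gives $\E[w(\ALG)]\ge\frac{\alpha(1-q)}4\,\E[w(\Core(R))]$. Now apply Lemma~\ref{lem:core} and \eqref{eq:gamma}.
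\end{proof}

\subsection{Remarks}\label{sec:remarks}

The proofs in this section do not use Section~\ref{sec:edge}, and they remain valid when there are no item-side components. In that case $\cA$ may select everything, with $q=0$ and $\alpha=1$. If every element of a system is made an agent with a single edge, Algorithm~\ref{alg:agent} becomes the edge-arrival algorithm of~\cite{BLSV}. Theorem~\ref{thm:agents} then gives the ratios $\gamma_k/4$ and $1/(16k^2)$ for that algorithm as well.

For a single matroid, take $p=0$. Then $R$ is the whole ground set and $\Core(R)$ is its greedy basis, which is optimal. Lemma~\ref{lem:agent-select} gives the ratio $1/4$ used in Corollary~\ref{cor:growth}.

\section{Conclusion and Future Directions}\label{sec:conclusion}

Under edge arrivals, the $\Omega(1/k^2)$ guarantee needs no structure beyond the inequality that defines a $k$-system. Under agent arrivals, we still use the growth axiom, through Lemma~\ref{lem:hull} alone. We close with two questions.
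\begin{enumerate}[itemsep=0em]
\item Our analysis loses one factor of $k$ to the greedy algorithm and another to the sparsity of the red and blue samples. Is the ratio $\Omega(1/k)$ attainable for all $k$-systems?
\item Can reversible updates give the ratio $\Omega(1/k^2)$ under agent arrivals without an order-oblivious algorithm for the item side?
\end{enumerate}

\end{document}
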